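\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iGS}[1]{\widetilde{\Psi}_{#1}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}

\title{Inequivalent factorizations without maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkolaiko and Irving found closed form generating series for the minimal transitive cycle factorizations of a permutation with at most three cycles, counted up to commutation of adjacent disjoint factors. Their derivation passes through planar maps and, for three cycles, ends in a computer simplification.

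We give a short proof that can be checked by hand. Inequivalent factorizations are generated by the inverse of an explicit central element of the group algebra. Frobenius's character formula and an integration by parts yield three quantities that are easy to follow under such an inversion, and each gives one of the three series. The same argument proves the formula that Berkolaiko and Irving conjectured for ordered factorizations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

Let $\Sym{n}$ be the symmetric group on $\{1,\ldots,n\}$, and let $\ell(\pi)$ be the number of cycles of $\pi\in\Sym{n}$, fixed points included. For $\bx=(x_1,\ldots,x_m)$ put
\[
 p_k=\sum_i x_i^k,\qquad V=\prod_{i<j}(x_i-x_j),\qquad D=\sum_i x_i\frac{\partial}{\partial x_i}.
\]
If $\pi$ has cycle lengths $\alpha_1,\alpha_2,\ldots$, then $p_\pi=p_{\alpha_1}p_{\alpha_2}\cdots$. Square brackets denote coefficient extraction.

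The indeterminates $\bq=(q_2,q_3,\ldots)$ mark cycles by length. For a finitely supported list $\beta=(\beta_2,\beta_3,\ldots)$ of nonnegative integers, set $\bq^\beta=\prod q_k^{\beta_k}$, $|\beta|=\sum\beta_k$ and $d(\beta)=\sum(k-1)\beta_k$. We write $O(\bq^r)$ for a series whose terms all have degree at least $r$ in $\bq$. Most of our series are power series in $\bq$ with polynomial coefficients. These can be composed freely, and any such series of the form $x+O(\bq)$ has a compositional inverse in $x$.

\subsection{Factorizations of Permutations}

A \emph{factorization} of $\pi\in\Sym{n}$ of \emph{length} $r\ge0$ is a sequence $f=(\sigma_1,\ldots,\sigma_r)$ in $\Sym{n}$ whose product $\Pi(f)$ equals $\pi$. Its \emph{signature} $\beta(f)$ lists the total number of $k$-cycles in the factors, for $k\geq 2$. It is \emph{transitive} if the factors generate a transitive subgroup. In that case the Riemann--Hurwitz formula reads
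\begin{equation}\label{eq:genus}
 d(\beta(f))=n+\ell(\pi)-2+2g
\end{equation}
for an integer $g\ge0$, the \emph{genus} of $f$. When $g=0$ we call $f$ \emph{minimal transitive}.

\subsection{Inequivalent Factorizations}

In a \emph{cycle factorization} each factor is a single cycle of length at least $2$. An \emph{inequivalent factorization} is a class of cycle factorizations under the equivalence generated by exchanging adjacent disjoint factors. Fix a permutation with cycle lengths $\alpha=(\alpha_1,\ldots,\alpha_m)$, and let $\tilde c_{\alpha;\beta}$ count its minimal transitive inequivalent factorizations of signature $\beta$. We are concerned with the series
\[
 \iGS{m}(\bx,\bq)=\sum_{\alpha,\beta}\tilde c_{\alpha;\beta}\,
 \frac{x_1^{\alpha_1}\cdots x_m^{\alpha_m}}{\alpha_1\cdots\alpha_m}\,\bq^\beta ,
\]
where $\alpha$ runs over compositions with $m$ parts.

The case $m=1$ was settled for transposition factors by Eidswick~\cite{Eid} and Longyear~\cite{Lon}, for $k$-cycle factors by Goulden and Jackson~\cite{GJ94}, and for every signature by Springer~\cite{Spr}. For $m=2$, Goulden, Jackson and Latour~\cite{GJL} treated transpositions and Irving~\cite{Irv} treated every signature.

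Berkolaiko and Irving~\cite{BI} then determined $\iGS{3}$. They encode factorizations as acyclic alternating maps, sort the planar ones by backbone, and filter the resulting series to impose acyclicity. The sum of these contributions is reduced to a compact form with the help of Maple, and they remark that they cannot explain why it collapses. We know of no other proof.

\section{Survey of Results}

\subsection{Minimal Transitive Inequivalent Factorizations}

Our purpose is to give a simple proof of the main enumerative theorem of~\cite{BI}. Throughout, let
\[
 Q(z)=\sum_{k\ge2}q_kz^{k-1},\qquad S(z)=1-Q(z),\qquad P(z)=1-Q(z)-2zQ'(z).
\]

\begin{thm}[{\cite[Theorem 2.4]{BI}}]\label{thm:main}
Let $\phi(x)$ be the power series defined by $\phi=xS(\phi)^{-2}$. Write $\phi_i=\phi(x_i)$, and let $Q_i,S_i,P_i$ be the values of $Q,S,P$ at $\phi_i$. Then
\begin{align}
 D\iGS{1}&=\phi_1S_1,\label{eq:m1}\\
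 D\iGS{2}&=\phi_1\phi_2\left(\frac{S_1}{P_1}-\frac{S_2}{P_2}\right)
   \frac{Q_1-Q_2}{(\phi_1-\phi_2)(\phi_1S_1-\phi_2S_2)},\label{eq:m2}\\
 \iGS{3}&=2\phi_1\phi_2\phi_3\sum_{i=1}^3\frac1{P_i}\prod_{j\ne i}
   \frac{Q_i-Q_j}{(\phi_i-\phi_j)(\phi_iS_i-\phi_jS_j)}.\label{eq:m3}
\end{align}
\end{thm}

The proof occupies Sections~\ref{sec:central}--\ref{sec:enum}. Its outside ingredients are the exponential formula, the Cartier--Foata identity and Frobenius's character formula. It uses no maps, and we do not revisit the map correspondence of~\cite{BI} or the formula derived there for transposition factors with $m=4$.

\subsection{Other Classes of Factorizations}

Define $\Psi_m$ as we defined $\iGS{m}$, but counting cycle factorizations themselves rather than their classes, each with weight $1/|\beta|!$. Irving~\cite{Irv} found $\Psi_1$ and $\Psi_2$, and Goulden and Jackson~\cite{GJ00} found $\Psi_3$ when all factors have the same length. In Section~\ref{sec:ordered} a few further lines prove the following formula, which is Conjecture~2.6 of~\cite{BI}. We are not aware of an earlier proof.

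\begin{thm}\label{thm:ordered}
Let $w(x)$ be defined by $w=xe^{Q(w)}$, and put $w_i=w(x_i)$ and $T_i=1-w_iQ'(w_i)$. Then
\[
 \Psi_3=w_1w_2w_3\sum_{i=1}^3\frac1{T_i}\prod_{j\ne i}\frac{Q(w_i)-Q(w_j)}{(w_i-w_j)^2}.
\]
\end{thm}

Section~\ref{sec:monotone} shows how the relation between inequivalent, proper and monotone factorizations~\cite[Theorem 2.1]{BI} comes out of the same setting.

\subsection{The Method and Its Sources}

Inequivalent factorizations are generated by the inverse of a central element $K$, whose own generating series is elementary. This observation is due to Berkolaiko and Irving~\cite[Theorem 3.1]{BI}, who use it to compare classes of factorizations but not to compute $\iGS{m}$. Inverting a central element inverts its eigenvalues. So it suffices to translate between genus $0$ series and eigenvalues, and Proposition~\ref{prop:key} does this for $m\le 3$.

The translation is a formal version of Laplace's method, carried out by integration by parts in the manner of Stein and of Schwinger--Dyson. Saddle point analysis of characters and spherical integrals in a fixed number of variables is familiar from Guionnet and Ma\"ida~\cite{GM} and Gorin and Panova~\cite{GP}. The first identity of Proposition~\ref{prop:key} is in substance the multiplicativity of the $S$-transform, in the combinatorial form of Nica and Speicher~\cite{NS}; see also~\cite{GJ94}. The products we consider are closely related to the convolutions of higher order free probability~\cite{CMSS,BCGLS}; for second order results on products see~\cite{ALS}. No result from these papers is used below.

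\section{Central Elements and Their Generating Series}\label{sec:central}

\subsection{Regular Families}

A \emph{family} is a sequence $A=(A_n)_{n\ge0}$, where $A_n=\sum_{\pi,\beta}A(\pi,\beta)\,\bq^\beta\pi$ is central in $\Q\Sym{n}[[\bq]]$ and reduces to the identity at $\bq=0$. Families form a group under termwise multiplication, with identity $\one$. Using a new indeterminate $t$, set
\begin{equation}\label{eq:Z}
 Z^A(\bx)=\sum_{n\ge0}\frac1{n!}\sum_{\pi\in\Sym{n}}\sum_\beta A(\pi,\beta)\,t^{d(\beta)-n}\,\bq^\beta p_\pi(\bx).
\end{equation}
Let $F^A_j$ be the sum of those terms of $t^{2-j}\log Z^A(x_1,\ldots,x_j)$ in which all of $x_1,\ldots,x_j$ occur. Sorting terms by the variables they contain gives
\begin{equation}\label{eq:logZ}
 \log Z^A(x_1,\ldots,x_m)=\sum_{\emptyset\ne I\subseteq\{1,\ldots,m\}}t^{|I|-2}F^A_{|I|}(x_i:i\in I).
\end{equation}
At $\bq=0$ we have $Z^A=e^{p_1/t}$. Hence $F_1^A=x+O(\bq)$, and $F_j^A=O(\bq)$ for $j\ge2$.

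Call $A$ \emph{regular} if $F^A_j\in\Q[x_1,\ldots,x_j,t][[\bq]]$ for all $j$. In that case let $\Psi^A_j$ be the value of $F^A_j$ at $t=0$. The family $\one$ is regular, with $\Psi^\one_1=x$ and $\Psi_j^\one=0$ for $j\geq2$.

\subsection{Inequivalent Factorizations as an Inverse}

Define the family $K$ by
\[
 K_n=\sum_{\sigma\in\Sym{n}}(-\bq)^{\beta(\sigma)}\sigma ,
\]
where $\beta(\sigma)$ counts the nontrivial cycles of $\sigma$ by length.

\begin{lem}\label{lem:regular}
The families $K$ and $K^{-1}$ are regular. We have $D\Psi^K_1=xS(x)$ and $\Psi^K_j=0$ for $j\ge2$, while $\Psi_j^{K^{-1}}=\iGS{j}$ for all $j\ge1$.
\end{lem}

\begin{proof}
A permutation is a set of cycles, so the exponential formula~\cite[\S5.1]{Sta} gives
$\log Z^K=t^{-1}\big(p_1-\sum_{k\ge2}q_kp_k/k\big)$. This proves the claims about $K$.

Consider a monoid generated by letters, subject only to the commutation of certain pairs. The Cartier--Foata identity~\cite{CF} says that the formal sum of all its elements is inverse to $\sum_C(-1)^{|C|}\prod_{c\in C}c$, where $C$ runs over the sets of pairwise commuting letters. Take the nontrivial cycles of $\Sym{n}$ as letters, and let disjoint cycles commute. The sets $C$ are then the permutations, so
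\begin{equation}\label{eq:CF}
 K_n^{-1}=\sum_f\bq^{\beta(f)}\,\Pi(f),
\end{equation}
summed over all inequivalent factorizations in $\Sym{n}$.

Cycles lying in different orbits of the group generated by $f$ are disjoint. Thus $f$ amounts to a set partition of $\{1,\ldots,n\}$ with a transitive inequivalent factorization on each block. The exponential formula and~\eqref{eq:genus} give
\[
 \log Z^{K^{-1}}=\sum_{n\ge1}\frac1{n!}\sum_{f\text{ transitive}}t^{\ell(\pi)-2+2g}\,\bq^{\beta(f)}p_\pi(\bx),
\]
where $\pi=\Pi(f)\in\Sym{n}$ and $g$ is the genus of $f$. By~\eqref{eq:genus}, each signature occurs only finitely often in this sum.

The monomials of $p_\pi$ arise by assigning a variable to each cycle of $\pi$. To use $j$ different variables we need $\ell(\pi)\ge j$, so $K^{-1}$ is regular. The terms of $F_j^{K^{-1}}$ that survive at $t=0$ are those with $g=0$ and exactly one cycle for each variable. There are $n!/(\alpha_1\cdots\alpha_j)$ permutations with labelled cycles of lengths $\alpha_1,\ldots,\alpha_j$, so these terms add up to $\iGS{j}$.
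\end{proof}

\section{Products of Regular Families}\label{sec:products}

Say that a quantity $M^A$, defined for regular $A$, is \emph{multiplicative} if
\[
 M^AM^B=M^{AB}M^\one
\]
whenever $A$, $B$ and $AB$ are regular. Products and quotients of multiplicative quantities are multiplicative, and so is anything independent of $A$.

\subsection{Coefficients as Polynomials}

Suppose $W=h\,e^{p_1/t}$ with $h\in\Q[\bx,t^{\pm1}][[\bq]]$. Define $\widehat W\in\Q[\by,t^{\pm1}][[\bq]]$ by replacing each power $x_i^k$ in $h$ with $y_i(y_i-t)\cdots(y_i-(k-1)t)$. Expanding the exponential shows that
\begin{equation}\label{eq:hat}
 [\bx^\nu]\,W=\frac{\widehat W(t\nu_1,\ldots,t\nu_m)}{\nu_1!\cdots\nu_m!\;t^{\nu_1+\cdots+\nu_m}}
\end{equation}
for all nonnegative integers $\nu_1,\ldots,\nu_m$. Polynomials in $\by$ are determined by their values at the points $t\nu$. In one variable, \eqref{eq:hat} therefore gives
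\begin{equation}\label{eq:rules}
 \widehat{xW}=y\,\widehat W(y-t),\qquad \widehat{tDW}=y\,\widehat W(y).
\end{equation}
For regular $A$, let $N_m^A=\widehat W$, where $W=VZ^A(x_1,\ldots,x_m)$.

\begin{lem}\label{lem:frob}
$N^A_m$ is multiplicative.
\end{lem}

\begin{proof}
By~\eqref{eq:hat} it is enough to show that each coefficient $[\bx^\nu]\,VZ^A$ is multiplicative. By antisymmetry this coefficient is zero unless $\nu$ is a rearrangement of $\lambda+\delta$, where $\delta=(m-1,\ldots,1,0)$ and $\lambda$ is a partition of some $n$ into at most $m$ parts. Frobenius's formula~\cite[\S I.7]{Mac} states that $[\bx^{\lambda+\delta}]\,Vp_\pi=\chi^\lambda(\pi)$ for $\pi\in\Sym{n}$. Our coefficient is thus $\pm\chi^\lambda(A_n)/(n!\,t^n)$, with each $q_k$ replaced by $t^{k-1}q_k$ and with a sign depending only on $\nu$. Central elements act as scalars on an irreducible representation, so $\chi^\lambda(A_n)\chi^\lambda(B_n)=\chi^\lambda(A_nB_n)\chi^\lambda(1)$.
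\end{proof}

\subsection{Integration by Parts}

Fix a regular family $A$ and omit it from the notation. In one variable, $Z=e^{F_1/t}$ and $\widehat Z=N_1=1+O(\bq)$. Define the \emph{average} of $h\in\Q[x,t][[\bq]]$ by
\[
 \avg{h}=\widehat{hZ}\big/\widehat Z .
\]
Put $Y=DF_1=x+O(\bq)$. Let $\Xi(y)$ and $X(y)$ be the compositional inverses of $Y$ and of $D\Psi_1$, so that $\Xi\equiv X\pmod t$. Let $\rho=X/X'$. The next lemma says that, to first order in $t$, the series $Y$ behaves like a Gaussian variable with mean $y$ and variance $-t\rho(y)$.

\begin{lem}\label{lem:laplace}
Let $h\in\Q[x,t][[\bq]]$ and $h^*(y)=h(\Xi(y))$. Then $\avg{h}$ contains no negative powers of $t$, and
\[
 \avg{h}\equiv h^*-\frac t2\,\rho(y)\,\frac{\partial^2h^*}{\partial y^2}\pmod{t^2}.
\]
\end{lem}

\begin{proof}
Extend the average to $R=\Q[x,y,t][[\bq]]$ by treating $y$ as a scalar. Since $tD(hZ)=(tDh+Yh)Z$, the second rule in~\eqref{eq:rules} gives
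\begin{equation}\label{eq:parts}
 \avg{(Y-y)h}=-t\,\avg{Dh}\qquad(h\in R).
\end{equation}
Because $x=\Xi(Y)$, we may use $Y$ as a coordinate in place of $x$ and expand about $Y=y$. So every $h\in R$ can be written $h_0+(Y-y)h_1$ with $h_0,h_1\in R$ and $h_0$ free of $x$, and then $\avg{h}=h_0-t\avg{Dh_1}$. By iteration, $\avg{h}\in\Q[y,t][[\bq]]+t^r\avg{R}$ for every $r$. But the coefficient of $\bq^\beta$ in an element of $\avg{R}$ has no power of $t$ below $t^{-|\beta|}$, because each $1/t$ in $e^{(F_1-x)/t}$ comes with at least one $q_k$. Taking $r\ge|\beta|$ proves the first claim.

Now let $h$ be as in the statement. Taylor's formula gives
\[
 h=h^*(Y)=h^*(y)+(Y-y)\,\frac{\partial h^*}{\partial y}+\frac{(Y-y)^2}{2}\,\frac{\partial^2h^*}{\partial y^2}+(Y-y)^3h_3,
 \qquad h_3\in R.
\]
By~\eqref{eq:parts} we have $\avg{Y-y}=0$ and $\avg{(Y-y)^2}=-t\avg{DY}$, where $\avg{DY}\equiv(DY)^*=\Xi/\Xi'\equiv\rho\pmod t$. Finally, $D\big((Y-y)^2h_3\big)$ is a multiple of $Y-y$, so two applications of~\eqref{eq:parts} show that $t^2$ divides $\avg{(Y-y)^3h_3}$.
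\end{proof}

\subsection{Three Invariants}

Write $X_i=X(y_i)$ and $\theta_i=y_i\,\partial/\partial y_i$, and define
\begin{align}
 \Gamma_{ij}&=(X_i-X_j)\exp\Psi_2(X_i,X_j),\label{eq:Gamma}\\
 H&=\Psi_3(X_1,X_2,X_3)-\sum_{i=1}^3\frac{\prod_{j\ne i}\theta_i\log\Gamma_{ij}}{y_i\,\theta_i\log X_i}.\label{eq:H}
\end{align}
Here $\Psi_j$ means $\Psi^A_j$, and $\theta_i\log U$ means $(\theta_iU)/U$. These are power series in $\bq$ with coefficients rational in $\by$.

\begin{prop}\label{prop:key}
If $A$, $B$ and $AB$ are regular, then
\[
 X^AX^B=X^{AB}X^\one,\qquad
 \Gamma_{ij}^A\Gamma_{ij}^B=\Gamma_{ij}^{AB}\Gamma_{ij}^\one,\qquad
 H^A+H^B=H^{AB}+H^\one.
\]
\end{prop}

\begin{proof}
For a series in several variables, let $\avg{\cdot}$ denote the result of averaging over each $x_i$ in turn, with $y_i$ in the role of $y$. The other variables are scalars at each step, so Lemma~\ref{lem:laplace} gives
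\begin{equation}\label{eq:multi}
 \avg{h}\equiv\Big(1-\frac t2\sum_i\rho(y_i)\frac{\partial^2}{\partial y_i^2}\Big)\,h\big(\Xi(y_1),\Xi(y_2),\ldots\big)\pmod{t^2}.
\end{equation}
Put $G_{ij}=(x_i-x_j)\exp F_2(x_i,x_j)$. By~\eqref{eq:rules} and~\eqref{eq:logZ},
\[
 \avg{x}=\frac{yN_1(y-t)}{N_1(y)},\qquad
 \avg{G_{ij}}=\frac{N_2(y_i,y_j)}{N_1(y_i)N_1(y_j)},\qquad
 \avg{G_{12}G_{13}G_{23}\,e^{tF_3}}=\frac{N_3(y_1,y_2,y_3)}{N_1(y_1)N_1(y_2)N_1(y_3)}.
\]
These averages are multiplicative by Lemma~\ref{lem:frob}. At $t=0$ the first two become $X$ and $\Gamma_{ij}$, which proves the first two identities.

For the third, note that $\avg{G_{ij}}=y_i-y_j+O(\bq)$ is invertible in $\Q(\by)[t][[\bq]]$. We claim that
\begin{equation}\label{eq:ratio}
 \frac{\avg{G_{12}G_{13}G_{23}\,e^{tF_3}}}{\avg{G_{12}}\avg{G_{13}}\avg{G_{23}}}\equiv1+tH\pmod{t^2}.
\end{equation}
Apply~\eqref{eq:multi} to all four averages. The factor $e^{tF_3}$ contributes $t\Psi_3(X_1,X_2,X_3)$. Exactly two of the factors $G$ involve the $i$th variable. When $\partial^2/\partial y_i^2$ acts on their product, the terms in which both derivatives fall on the same factor cancel against the denominator. The cross term contributes
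\[
 -t\,\rho(y_i)\prod_{j\ne i}\frac{\partial\log\Gamma_{ij}}{\partial y_i}.
\]
Since $\rho(y_i)=y_i/(\theta_i\log X_i)$, this proves~\eqref{eq:ratio}. The left side of~\eqref{eq:ratio} is multiplicative, and comparing coefficients of $t$ gives the third identity.
\end{proof}

\section{Enumeration of Inequivalent Factorizations}\label{sec:enum}

We prove Theorem~\ref{thm:main} by taking $A=K$ and $B=K^{-1}$ in Proposition~\ref{prop:key}, as Lemma~\ref{lem:regular} allows. Note that $X^\one=y$ and $\Gamma^\one_{ij}=y_i-y_j$.

\subsection{One Cycle ($m=1$)}

Put $\phi=X^K(y)$ and $x=X^{K^{-1}}(y)$. By Lemma~\ref{lem:regular}, this means that
\[
 y=\phi S(\phi)\qquad\text{and}\qquad y=D\iGS{1}(x).
\]
The first identity of Proposition~\ref{prop:key} is $\phi x=y^2$, so $x=\phi S(\phi)^2$. Thus $\phi$, regarded as a series in $x$, is the series of Theorem~\ref{thm:main}, and~\eqref{eq:m1} follows.

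From now on $x_i$, $y_i$ and $\phi_i$ are related in this way. Logarithmic differentiation of $x_i=\phi_iS_i^2$ and of $y_i^2=\phi_ix_i$ gives
\begin{equation}\label{eq:dlog}
 D\log\phi_i=\frac{S_i}{P_i},\qquad 2D\log y_i=1+\frac{S_i}{P_i}.
\end{equation}
Set $a_{ij}=\phi_i/(\phi_i-\phi_j)$ and $b_{ij}=y_i/(y_i-y_j)$. Since $y_i=\phi_iS_i$, we have
\begin{equation}\label{eq:kappa}
 \kappa_{ij}:=b_{ij}-a_{ij}=\frac{\phi_i\phi_j\,(Q_i-Q_j)}{(\phi_i-\phi_j)(\phi_iS_i-\phi_jS_j)}=-\kappa_{ji}.
\end{equation}

\subsection{Two Cycles ($m=2$)}

As $\Psi^K_2=0$, we have $\Gamma^K_{ij}=\phi_i-\phi_j$. The second identity of Proposition~\ref{prop:key} gives $\Gamma^{K^{-1}}_{ij}=(y_i-y_j)^2/(\phi_i-\phi_j)$. By~\eqref{eq:Gamma}, this says that
\[
 \iGS{2}=\log\frac{(y_1-y_2)^2}{(\phi_1-\phi_2)(x_1-x_2)},
\]
which is the form found in~\cite{Irv}. Apply $D$, using~\eqref{eq:dlog} and $b_{12}+b_{21}=1$:
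\[
 D\iGS{2}=\Big(1+\frac{S_1}{P_1}\Big)b_{12}+\Big(1+\frac{S_2}{P_2}\Big)b_{21}-\frac{S_1}{P_1}a_{12}-\frac{S_2}{P_2}a_{21}-1
 =\Big(\frac{S_1}{P_1}-\frac{S_2}{P_2}\Big)\kappa_{12}.
\]
By~\eqref{eq:kappa} this is~\eqref{eq:m2}.

\subsection{Three Cycles ($m=3$)}

Let $u_i=\theta_i\log\phi_i$. The two previous cases supply the data needed in~\eqref{eq:H}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 \text{family}&X_i&\Gamma_{ij}&\theta_i\log X_i&\theta_i\log\Gamma_{ij}\\ \hline
 \one&y_i&y_i-y_j&1&b_{ij}\\
 K&\phi_i&\phi_i-\phi_j&u_i&u_ia_{ij}\\
 K^{-1}&y_i^2/\phi_i&(y_i-y_j)^2/(\phi_i-\phi_j)&2-u_i&2b_{ij}-u_ia_{ij}
\end{array}
\]
Since $\Psi_3^\one=\Psi_3^K=0$, the identity $H^K+H^{K^{-1}}=2H^\one$ reads
\[
 \iGS{3}=\sum_{i=1}^3\frac1{y_i}\left(\frac{(2b_{ij}-u_ia_{ij})(2b_{ik}-u_ia_{ik})}{2-u_i}+u_ia_{ij}a_{ik}-2b_{ij}b_{ik}\right),
\]
where $\{i,j,k\}=\{1,2,3\}$. Each summand factors, because
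\[
 (2b-ua)(2b'-ua')+(2-u)(uaa'-2bb')=2u\,(b-a)(b'-a').
\]
Moreover $u_i/(2-u_i)=(\theta_i\log\phi_i)/(\theta_i\log x_i)=S_i/P_i$ by~\eqref{eq:dlog}. Therefore
\[
 \iGS{3}=2\sum_{i=1}^3\frac{S_i}{y_iP_i}\,\kappa_{ij}\kappa_{ik}=2\sum_{i=1}^3\frac{\kappa_{ij}\kappa_{ik}}{\phi_iP_i}.
\]
By~\eqref{eq:kappa} this is~\eqref{eq:m3}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Other Classes of Factorizations}

\subsection{Proof of Theorem~\ref{thm:ordered}}\label{sec:ordered}

Let $E_n=\exp\big(\sum_{k\ge2}q_kC_{n,k}\big)$, where $C_{n,k}$ is the sum of the $k$-cycles in $\Sym{n}$. Then $E_n$ is the sum of $\bq^{\beta(f)}\Pi(f)/|\beta(f)|!$ over all cycle factorizations $f$. The factorial compensates for the ways of shuffling factors from different orbits, so the exponential formula applies. As in Lemma~\ref{lem:regular}, we find that $E$ is regular and $\Psi^E_j=\Psi_j$.

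The family $E^2$ is obtained from $E$ by replacing $\bq$ with $2\bq$. By Proposition~\ref{prop:key} with $A=B=E$, this replacement doubles each of
\[
 \log(X^E/y),\qquad \log\big(\Gamma^E_{ij}/(y_i-y_j)\big),\qquad H^E-H^\one .
\]
So all three are \emph{linear} in $\bq$. A transitive cycle factorization of length at most one is either the empty factorization in $\Sym{1}$ or a single full cycle. Hence $D\Psi_1=x+xQ(x)+O(\bq^2)$, while $\Psi_2$ and $\Psi_3$ are $O(\bq^2)$. It follows that $X^E=y-yQ(y)+O(\bq^2)$, and linearity forces
\[
 X^E=ye^{-Q(y)},\qquad
 \Gamma^E_{ij}=(y_i-y_j)\exp\Big(-\frac{y_iQ(y_i)-y_jQ(y_j)}{y_i-y_j}\Big).
\]
Putting $x_i=X^E(y_i)$, we get $y_i=w_i$. Differentiation gives $\theta_i\log X_i^E=T_i$ and $\theta_i\log\Gamma^E_{ij}=T_ib_{ij}+\eta_{ij}$, where
\[
 b_{ij}=\frac{w_i}{w_i-w_j},\qquad \eta_{ij}=\frac{w_iw_j\,(Q(w_i)-Q(w_j))}{(w_i-w_j)^2}.
\]
Thus~\eqref{eq:H} becomes
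\[
 \Psi_3-\sum_{i=1}^3\frac{\eta_{ij}\eta_{ik}}{w_iT_i}
 =H^E+\sum_{i=1}^3\frac{T_ib_{ij}b_{ik}+b_{ij}\eta_{ik}+\eta_{ij}b_{ik}}{w_i}.
\]
With the $w_i$ as independent variables, the left side is $O(\bq^2)$ and the right side has degree at most one in $\bq$. Both sides therefore vanish, which proves the theorem.\qed

\subsection{Proper and Monotone Factorizations}\label{sec:monotone}

A factorization is \emph{proper} if no factor is the identity. It is \emph{monotone} if it has the form $(i_1\,j_1)\cdots(i_r\,j_r)$ with $i_s<j_s$ for all $s$ and $j_1\le\cdots\le j_r$. Fix $\pi\in\Sym{n}$ and $g\ge0$, and consider only transitive factorizations of $\pi$ of genus $g$. Let $\mathcal M$ count the monotone ones. Let $\mathcal I(r)$, $\mathcal P(r)$ and $\mathcal F(r)$ count the inequivalent, proper and unrestricted ones of length $r$. Deleting identity factors shows that $\mathcal F(r)=\sum_k\binom rk\mathcal P(k)$, which is a polynomial in $r$.

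\begin{thm}[{\cite[Theorem 2.1]{BI}}]
We have
\[
 (-1)^{n+\ell(\pi)}\mathcal M=\sum_r(-1)^r\mathcal I(r)=\sum_r(-1)^r\mathcal P(r)=\mathcal F(-1).
\]
\end{thm}

The proof is the algebraic one of~\cite{BI}, except that a logarithm takes care of transitivity.

\begin{proof}
The last equality holds because $\binom{-1}{k}=(-1)^k$. For the others, take $m\ge n$ and set every $q_k=-1$ in~\eqref{eq:Z}. This amounts to substituting $q_k=-t^{k-1}$ in the family, which turns $K_n$ into
\[
 \sum_{\sigma\in\Sym{n}}t^{n-\ell(\sigma)}\sigma=(1+tJ_n)\cdots(1+tJ_2),\qquad J_j=\sum_{i<j}(i\,j),
\]
by Jucys's identity~\cite{Juc}. Let $L(r)$ be the coefficient of $t^{\ell(\pi)-2+2g}p_\pi$ in $\log Z^{K^r}$, multiplied by the order of the centralizer of $\pi$. It is polynomial in $r$, since $K_n^r=\sum_k\binom rk(K_n-1)^k$ and $t$ divides $K_n-1$. For $r\ge0$ the exponential formula gives $L(r)=\mathcal F(r)$. Hence $L(-1)=\mathcal F(-1)$.

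On the other hand, \eqref{eq:CF} and the exponential formula give $L(-1)=\sum_r(-1)^r\mathcal I(r)$. Finally, $(1+tJ_2)^{-1}\cdots(1+tJ_n)^{-1}$ generates monotone factorizations with weight $-t$ for each factor. Monotone factorizations on disjoint orbits have exactly one monotone shuffle, so the exponential formula and~\eqref{eq:genus} give $L(-1)=(-1)^{n+\ell(\pi)}\mathcal M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} O.~Arizmendi, L.~Lionni and S.~Sigarreta, The second order $R$ transform for products of free operators, arXiv:2611.36275.

\bibitem{BI} G.~Berkolaiko and J.~Irving, Inequivalent factorizations of permutations, J. Combin. Theory Ser. A 140 (2016), 1--37. Statement numbers refer to arXiv:1405.5255.

\bibitem{BCGLS} G.~Borot, S.~Charbonnier, E.~Garcia-Failde, F.~Leid and S.~Shadrin, Functional relations for higher-order free cumulants, arXiv:2112.12184.

\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

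\bibitem{CMSS} B.~Collins, J.~A.~Mingo, P.~\'Sniady and R.~Speicher, Second order freeness and fluctuations of random matrices, III. Higher order freeness and free cumulants, Doc. Math. 12 (2007), 1--70.

\bibitem{Eid} J.~A.~Eidswick, Short factorizations of permutations into transpositions, Discrete Math. 73 (1989), 239--243.

\bibitem{GP} V.~Gorin and G.~Panova, Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory, Ann. Probab. 43 (2015), 3052--3132.

\bibitem{GJ94} I.~P.~Goulden and D.~M.~Jackson, Symmetric functions and Macdonald's result for top connexion coefficients in the symmetric group, J. Algebra 166 (1994), 364--378.

\bibitem{GJ00} I.~P.~Goulden and D.~M.~Jackson, Transitive factorizations in the symmetric group, and combinatorial aspects of singularity theory, European J. Combin. 21 (2000), 1001--1016.

\bibitem{GJL} I.~P.~Goulden, D.~M.~Jackson and F.~G.~Latour, Inequivalent transitive factorizations into transpositions, Canad. J. Math. 53 (2001), 758--779.

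\bibitem{GM} A.~Guionnet and M.~Ma\"ida, A Fourier view on the $R$-transform and related asymptotics of spherical integrals, J. Funct. Anal. 222 (2005), 435--490.

\bibitem{Irv} J.~Irving, Minimal transitive factorizations of permutations into cycles, Canad. J. Math. 61 (2009), 1092--1117.

\bibitem{Juc} A.-A.~A.~Jucys, Symmetric polynomials and the center of the symmetric group ring, Rep. Math. Phys. 5 (1974), 107--112.

\bibitem{Lon} J.~Q.~Longyear, A peculiar partition formula, Discrete Math. 78 (1989), 115--118.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NS} A.~Nica and R.~Speicher, A ``Fourier transform'' for multiplicative functions on non-crossing partitions, J. Algebraic Combin. 6 (1997), 141--160.

\bibitem{Spr} C.~M.~Springer, Factorizations, trees, and cacti, in: Proceedings of the Eighth International Conference on Formal Power Series and Algebraic Combinatorics, Minneapolis, 1996, 427--438.

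\bibitem{Sta} R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
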